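\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\avg}[2]{\big\langle #1\big\rangle_{#2}}
\newcommand{\rl}{\mathbb R}
\newcommand{\cx}{\mathbb C}
\newcommand{\ir}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\riem}{Rm}

\begin{document}

\title{Multi-Taub-NUT rigidity by a dimension count.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minerbe's theorem that the flat $\rl^3\times\sph^1$ and the multi-Taub-NUT manifolds are the only ALF gravitational instantons of cyclic type. The bounded harmonic vector fields of such a manifold form a quaternionic line. Three of them are gradients, and a field orthogonal to these three generates the circle action. The argument only requires the metric to approach its model in $C^0$, at some polynomial rate.
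\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction.}

Gravitational instantons, which go back to S. Hawking \cite{Haw}, are complete hyperk\"ahler four-manifolds whose curvature decays at infinity. Those with Euclidean volume growth were classified by P. Kronheimer \cite{Kro}. Next come the ALF gravitational instantons, for which $\riem=\OO(\rho^{-3})$ and $\vol B(p,t)\asymp t^3$, uniformly in $p$ and $t\geq1$. Here $\rho$ is the distance to a base point $o$, and all manifolds are connected.

V. Minerbe showed that the end of an ALF gravitational instanton is asymptotic to a circle fibration over $\rl^3$ or over $\rl^3/\set{\pm1}$ (\cite{Mi1}; we use the formulation of \cite[Theorem 0.1]{Mi2}). The first alternative is the definition of the \emph{cyclic type}. Explicitly, a neighbourhood of infinity in $M$ is then a principal $\rl/L_\infty\ir$-bundle over a neighbourhood of infinity in $\rl^3$, with projection $x=(x_1,x_2,x_3)$, and there is a connection one-form $\theta$ such that
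\begin{equation}\label{alf}
g=dx^2+\theta^2+\OO(\rho^{-\tau})
\end{equation}
for every $\tau<1$. We are concerned with the following classification, also due to Minerbe.

\begin{thm}[\cite{Mi2}]\label{main}
Up to triholomorphic isometry, the only ALF gravitational instantons of cyclic type are the flat products $\rl^3\times\sph^1=\cx\times\cx/\ir$ and the multi-Taub-NUT manifolds.
\end{thm}

We know of two proofs. The original one \cite{Mi2} replaces the $x_j$ by harmonic functions, using weighted Sobolev spaces, and builds from them a second asymptotic model with estimates on all derivatives. These estimates show that three Hamiltonian vector fields agree at infinity, hence everywhere. This produces a Killing field, and the Gibbons-Hawking ansatz follows. The second proof, by G. Chen and X. Chen \cite{CC}, improves the rate of convergence to the model, compactifies $M$ as a complex surface and identifies its twistor space. Under the additional assumption of a torus symmetry, there is an elementary proof in \cite{KL}.

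We keep Minerbe's plan of going from harmonic functions to a Killing field, but we obtain that field by linear algebra. On a complete hyperk\"ahler four-manifold, the space $\HH$ of bounded harmonic vector fields is Euclidean, has dimension at most four, and is stable under the complex structures $I_1,I_2,I_3$. Suppose it contains three independent gradients, and let $W\neq0$ be orthogonal to them in $\HH$. The fields $I_jW$ are orthogonal to $W$, so they are gradients. In other words, $W$ is Hamiltonian for the three K\"ahler forms.

The gain is that the harmonic functions only need to be independent, so that an energy estimate is enough to construct them. We use no weighted spaces, no second model and no asymptotics for the complex structures. We never differentiate the error term in (\ref{alf}), and we do not use the decay of the curvature. The conclusion therefore holds as soon as (\ref{alf}) is satisfied for one $\tau>0$ (Theorem \ref{final}). Beyond textbook material, we rely on two classical mean value properties of subharmonic functions, stated in Theorem \ref{mean}.

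The bound on $\dim\HH$ adapts the way P. Li and L.-F. Tam \cite{LT} and Li \cite{Li2} count harmonic functions of linear growth; \cite{Li2} also combines this count with a K\"ahler structure. Comparing Dirichlet problems at dyadic scales is a familiar device in elliptic regularity and homogenization (cf. \cite{AL}). The passage from a tri-Hamiltonian field to the explicit metric is well understood \cite{Bie,KS,Mi2,Swa}. We prove the case we need, along the lines of \cite{Mi2}.

Section 1 fixes notation for the examples. Section 2 constructs the three harmonic functions. Section 3 contains the dimension count and the identification of the metric.

\section{The examples.}\label{examples}

Choose $m>0$ and $k\geq0$ distinct points $a_1,\dots,a_k$ in $\rl^3$. On their complement, with coordinates $y=(y_1,y_2,y_3)$, put
\begin{equation}\label{potential}
V=1+\sum_{i=1}^k\frac{2m}{\abs{y-a_i}}.
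\end{equation}
The two-form $*_{\rl^3}dV$ is closed, with flux $-8\pi m$ around each $a_i$. Hence there is a principal $\rl/8\pi m\ir$-bundle with a connection one-form $\eta$ such that $d\eta=*_{\rl^3}dV$. This bundle with connection is unique up to isomorphism: two of them differ by a flat bundle, and the base is simply connected. The formulas
\begin{equation}\label{GH}
g=V\,dy^2+V^{-1}\eta^2,\qquad
\omega_j=dy_j\wedge\eta+V\,dy_{j+1}\wedge dy_{j+2},
\end{equation}
with indices modulo $3$, define a hyperk\"ahler structure on the total space \cite{GH}. Its metric completion has one more point above each $a_i$ and is a smooth hyperk\"ahler manifold \cite{Leb}, which we denote by $M(m;a_1,\dots,a_k)$. For $k\geq1$, these are the \emph{multi-Taub-NUT manifolds}. For $k=0$, we get the flat product $\rl^3\times\sph^1$. All of them satisfy (\ref{alf}) with $L_\infty=8\pi m$, and the bundle at infinity has Chern number $-k$.

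\section{Three harmonic functions.}

\subsection{The setting.}

From now on, $(M,g,I_1,I_2,I_3)$ is a complete hyperk\"ahler four-manifold satisfying (\ref{alf}) for some $\tau>0$. We may assume $\tau<1$. Our conventions are $I_1I_2=I_3$ and $\omega_j=g(I_j\cdot,\cdot)$.

After cutting it off, we regard $x$ as a smooth proper map from $M$ to $\rl^3$. Let $B_R=B(o,R)$. It follows from (\ref{alf}) that, at infinity,
\begin{equation}\label{rough}
g(\nabla x_i,\nabla x_j)\to\delta_{ij},\qquad \rho\sim\abs{x},\qquad
\vol B_R\sim\tfrac43\pi L_\infty R^3.
\end{equation}
We write $\avg{f}{R}$ for the average of a function $f$ over $B_R$, and $c$ for constants independent of $R\geq1$. Since $M$ is Ricci-flat, the next result applies to it.

\begin{thm}\label{mean}
On a complete manifold with nonnegative Ricci curvature, the following hold.
\begin{itemize}
\item[(a)] \emph{(Li-Schoen \cite{LS})} If $f\geq0$ is subharmonic on $B_R$, then $\sup_{B_{R/2}}f\leq c\avg{f}{R}$, where $c$ depends only on the dimension.
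\item[(b)] \emph{(Li \cite{Li1})} If $f$ is bounded and subharmonic on the whole manifold, then $\avg{f}{R}\to\sup f$ as $R\to\infty$.
\end{itemize}
\end{thm}

A vector field $X$ is called \emph{harmonic} if $\nabla^*\nabla X=0$. The function $\abs{X}^2$ is then subharmonic. By Bochner's formula and Ricci-flatness, the gradient of a harmonic function is a harmonic vector field.

\subsection{The construction.}

For the model metric $dx^2+\theta^2$, the gradient of $x_j$ has no divergence. Here is what remains of this property for $g$.

\begin{lem}\label{divfree}
For each $j$, there is a smooth divergence-free vector field $\xi_j$ on $M$ such that $\xi_j=\nabla x_j+\OO(\rho^{-\tau})$.
\end{lem}

\begin{proof}
Near infinity, let $\sigma=dx_{j+1}\wedge dx_{j+2}\wedge\theta$. This form is closed, because $d\sigma$ is the pull-back of a four-form on $\rl^3$. Its integral over $\set{\abs{x}=R}$ is zero, being $\pm L_\infty$ times the integral of $dx_{j+1}\wedge dx_{j+2}$ over a sphere. Let $\sigma'$ be a smooth form on $M$ which equals $\sigma$ near infinity. Then $d\sigma'$ has compact support and zero integral, so $d\sigma'=d\gamma$ for some compactly supported $\gamma$. Orient $M$ so that $dx_1\wedge dx_2\wedge dx_3\wedge\theta$ is positive, and define $\xi_j$ by $\iota_{\xi_j}d\!\vol_g=\sigma'-\gamma$. The right-hand side is closed, so $\xi_j$ is divergence-free. The estimate follows from (\ref{alf}).
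\end{proof}

\begin{prop}\label{harmonic}
There are harmonic functions $y_1,y_2,y_3$ on $M$, with bounded gradients, such that
$$
\avg{\abs{\nabla y_j-\nabla x_j}^2}{R}=\OO(R^{-2\tau}).
$$
\end{prop}

\begin{proof}
Fix $j$ and let $R$ range over the powers of $2$. Solve the Dirichlet problem to get $u_R\in H^1_0(B_R)$ such that $x_j+u_R$ is harmonic on $B_R$. The fields $\nabla x_j+\nabla u_R$ and $\xi_j$ are divergence-free, hence orthogonal to $\nabla u_R$ in $L^2(B_R)$. Therefore
$$
\int_{B_R}\abs{\nabla u_R}^2=\int_{B_R}g(\xi_j-\nabla x_j,\nabla u_R),
$$
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{energy}
\avg{\abs{\nabla u_R}^2}{R}\leq\avg{\abs{\xi_j-\nabla x_j}^2}{R}\leq cR^{-2\tau}.
\end{equation}
The difference $u_{2R}-u_R$ is harmonic on $B_R$. By Theorem \ref{mean}(a) and (\ref{energy}),
$$
\sup_{B_{R/2}}\abs{\nabla u_{2R}-\nabla u_R}\leq cR^{-\tau}.
$$
These bounds form a convergent geometric series. So $x_j+u_R-u_R(o)$ converges in $C^1_{\mathrm{loc}}$ to a harmonic function $y_j$, and
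$$
\sup_{B_{R/2}}\abs{\nabla y_j-\nabla x_j-\nabla u_R}\leq cR^{-\tau}.
$$
With (\ref{energy}), this proves the stated estimate for dyadic radii, hence for all radii. In particular the averages $\avg{\abs{\nabla y_j}^2}{R}$ are bounded, and Theorem \ref{mean}(a) shows that $\nabla y_j$ is bounded.
\end{proof}

\begin{lem}\label{proper}
The map $y=(y_1,y_2,y_3):M\to\rl^3$ is proper.
\end{lem}

\begin{proof}
It is enough to see that $u=y_j-x_j$ is $o(\abs{x})$. Let $v$ be a smooth function on $\rl^3$ which, near infinity, is the mean of $u$ over the fibers of $x$. Since $\nabla u$ and the lengths of the fibers are bounded, $u-v\circ x$ is bounded. The horizontal lifts of the coordinate fields are bounded and commute with the circle action, so near infinity $\abs{dv}^4$ is at most $c$ times the fiber mean of $\abs{\nabla u}^4$. As $\abs{\nabla u}^4\leq c\abs{\nabla u}^2$, Proposition \ref{harmonic} gives $\int_{D_R}\abs{dv}^4=o(R^3)$, where $D_R\subset\rl^3$ is the ball of radius $R$ about $0$. Morrey's inequality then yields
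\[
\sup_{D_R}\abs{v-v(0)}\leq cR^{1/4}\norm{dv}_{L^4(D_R)}=o(R).\qedhere
\]
\end{proof}

\section{The quaternionic structure.}

\subsection{A dimension count.}

Let $\HH$ be the real vector space of bounded harmonic vector fields on $M$.

\begin{lem}\label{dimension}
The formula $(X,Y)=\lim_{R\to\infty}\avg{g(X,Y)}{R}$ defines an inner product on $\HH$, and $\dim\HH\leq4$.
\end{lem}

\begin{proof}
By Theorem \ref{mean}(b), $(X,X)$ exists and equals $\sup\abs{X}^2$. Polarization gives the first claim. Now let $X_1,\dots,X_N$ be orthonormal in $\HH$. For any unit vector $e\in T_pM$, the linear form $X\mapsto g(X_p,e)$ has norm at most $1$ on $\HH$, so $\sum_ig(X_i,e)^2\leq1$. Summing over an orthonormal basis of $T_pM$, we find $\sum_i\abs{X_i}^2\leq4$ at every point $p$. Averaging over $B_R$ and letting $R\to\infty$, we get $N\leq4$.
\end{proof}

\begin{prop}\label{killing}
After composing $y$ with an element of $O(3)$, there is a vector field $W$ such that $\sup\abs{W}=1$ and
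$$
\iota_W\omega_j=-dy_j,\qquad j=1,2,3.
$$
Its flow preserves $g$, the $I_j$ and the $y_j$.
\end{prop}

\begin{proof}
By Proposition \ref{harmonic} and (\ref{rough}), the fields $\nabla y_1,\nabla y_2,\nabla y_3$ are orthonormal in $\HH$. The $I_j$ are parallel, so they act on $\HH$, and $X,I_1X,I_2X,I_3X$ are orthonormal for every unit $X\in\HH$. Thus $\dim\HH=4$. Let $W\in\HH$ be a unit vector orthogonal to the $\nabla y_j$. Then $(\nabla y_j)_j$ and $(-I_jW)_j$ are two orthonormal bases of $W^\perp$. They differ by an orthogonal matrix, so we may assume $\nabla y_j=-I_jW$, which is the required identity.

It gives $dy_j(W)=0$ and, by Cartan's formula, $\mathcal L_W\omega_j=0$. The K\"ahler forms determine the rest of the structure, through $\omega_{j+1}=\omega_{j-1}(I_j\cdot,\cdot)$ and $g=\omega_j(\cdot,I_j\cdot)$. So $W$ preserves the $I_j$ and $g$.
\end{proof}

\subsection{The orbits.}

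Let $Z$ be the zero set of $W$, and put $S=y(Z)$ and $M_*=M\setminus Z$. Since $\nabla y_j=-I_jW$, the map $y$ is a submersion on $M_*$.

\begin{lem}\label{zero}
Each $p\in Z$ is isolated in $Z$ and in its fiber under $y$. The nontrivial orbits close to $p$ have the same minimal period $L_p$, and
$$
\abs{W}^{-2}\sim\frac{L_p}{4\pi\abs{y-y(p)}}\quad\text{near }p.
$$
\end{lem}

\begin{proof}
In normal coordinates $v\in T_pM$, the Killing field $W$ is linear: $W(v)=Av$, with $A\neq0$ because $W\not\equiv0$. The endomorphism $A$ is skew and commutes with the $I_j$. If we identify $T_pM$ with the quaternions, the $I_j$ acting on the left, then $A$ is right multiplication by an imaginary quaternion, of modulus $\lambda>0$ say. So the nontrivial orbits have minimal period $L_p=2\pi/\lambda$, and $\abs{W}\sim\lambda\abs{v}$. Integrating $dy_j=-\iota_W\omega_j$ along rays gives
$$
y_j-y_j(p)=\tfrac12\,g_p(Av,I_jv)+\OO(\abs{v}^3).
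$$
The vector $Av$ is orthogonal to $v$, so it lies in the span of the $I_jv$. Hence $\abs{y-y(p)}\sim\frac12\abs{Av}\abs{v}=\frac\lambda2\abs{v}^2$, and all the claims follow.
\end{proof}

As $y$ is proper, it follows that $S$ is closed and discrete. In particular, $U=\rl^3\setminus S$ is connected and simply connected.

\begin{lem}\label{bundle}
The map $y$ is a fiber bundle from $M_*$ onto $U$, and each fiber is a single closed orbit of $W$.
\end{lem}

\begin{proof}
The set $y^{-1}(U)$ is obtained from $M$ by removing the discrete set $Z$, and then a closed submanifold of codimension three in $M_*$. It is therefore connected and dense. The proper submersion $y^{-1}(U)\to U$ is a fiber bundle by Ehresmann's theorem. Its fibers are connected, since the total space is connected and $U$ is simply connected. They are thus circles, along which $W$ is tangent and nowhere zero.

It remains to check that $y^{-1}(U)=M_*$. Let $p\in Z$ and $a=y(p)$. If $D$ is a small open ball centered at $a$, then $y^{-1}(D\setminus\set{a})$ is connected. Its closure is compact and, by density, contains $y^{-1}(a)$. Shrinking $D$, we see that $y^{-1}(a)$ is a decreasing intersection of compact connected sets, so it is connected. Since $p$ is isolated in it, $y^{-1}(a)=\set{p}$.
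\end{proof}

\subsection{The potential.}

On $M_*$, set $V=\abs{W}^{-2}$ and $\eta=V\,g(W,\cdot)$. Writing $g$ and $\omega_j$ in the orthogonal frame $(W,I_1W,I_2W,I_3W)$, we obtain exactly the formulas (\ref{GH}). Both $V$ and $\eta$ are invariant under $W$, and $\eta(W)=1$. So $V$ and $d\eta$ descend to $U$. The equations $d\omega_j=0$ read $dy_j\wedge d\eta=\partial_jV\,dy_1\wedge dy_2\wedge dy_3$, that is,
\begin{equation}\label{monopole}
d\eta=*_{\rl^3}dV.
\end{equation}
In particular, $V$ is a Euclidean harmonic function on $U$.

The period of an orbit is the integral of $\eta$ along it. By Stokes' theorem it is a constant $L$, because $d\eta$ vanishes on the cylinder above any arc in $U$. Thus $M_*\to U$ is a principal $\rl/L\ir$-bundle, and $\eta$ is a connection on it.

\begin{lem}\label{V}
The set $S$ is finite, say $S=\set{a_1,\dots,a_k}$, and $V$ is given by (\ref{potential}) with $m=L/8\pi$.
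\end{lem}

\begin{proof}
By the Gysin sequence, the pull-back map from $H^2(U,\rl)=\rl^S$ to $H^2(M_*,\rl)=H^2(M,\rl)$ has a kernel of dimension at most one. Its target is finite-dimensional, since $M$ deformation retracts onto the compact manifold $\set{\abs{x}\leq R}$ for large $R$. So $S$ is finite.

By Lemma \ref{zero}, the harmonic function $V-\sum_i2m\abs{y-a_i}^{-1}$ is $o(\abs{y-a_i}^{-1})$ near each $a_i$, so its singularities are removable. It is bounded below because $V>0$, hence constant by Liouville's theorem. The constant is $\inf V$, which equals $1$ since $\sup\abs{W}=1$.
\end{proof}

\subsection{Conclusion.}

We can now prove Theorem \ref{main}, in the following more precise form.

\begin{thm}\label{final}
Let $M$ be a complete hyperk\"ahler four-manifold satisfying (\ref{alf}) for some $\tau>0$. Then $M$ is triholomorphically isometric to some $M(m;a_1,\dots,a_k)$. Moreover, $8\pi m=L_\infty$, and $k$ is the absolute value of the Chern number of the bundle at infinity. In particular, $M$ is the flat product $\rl^3\times\sph^1$ if this bundle is trivial, and a multi-Taub-NUT manifold otherwise.
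\end{thm}

\begin{proof}
By (\ref{monopole}) and Lemma \ref{V}, the bundle $M_*\to U$ with its connection $\eta$ is isomorphic to the one in Section \ref{examples}. Both hyperk\"ahler structures are given by (\ref{GH}), so the isomorphism is a triholomorphic isometry. It extends to an isometry between the metric completions, which are $M$ and $M(m;a_1,\dots,a_k)$. The extension is smooth by the Myers-Steenrod theorem, and triholomorphic by continuity.

Finally, for any fibration as in (\ref{alf}), the number $L_\infty$ is determined by the volume growth, through (\ref{rough}). Its Chern number $c_1$ is determined up to sign by the fundamental group of the end, which is $\ir/c_1\ir$. Applying this to the fibrations $x$ and $y$ gives $L_\infty=8\pi m$ and $\abs{c_1}=k$.
\end{proof}

\begin{rem*}
In the dihedral case, the $x_j$ are only defined up to a common sign, so the construction of Section 2 cannot start. This is where the cyclic type is needed: Lemma \ref{dimension} holds on every complete Ricci-flat four-manifold.
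\end{rem*}

\end{document}
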